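\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{{\mathscr{O}}}
\newcommand\uO{{\underline{\mathscr{O}}}}
\newcommand\eps{\varepsilon}
\newcommand\loc{{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Penalization for degenerate-elliptic operators]{A penalization method for existence of smooth solutions to boundary value and obstacle problems for degenerate-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feehan's existence theorem for the equation $-x_d\tr(aD^2u)-\langle b,Du\rangle+cu=f$ on a domain in the upper half-space, with Dirichlet data prescribed only where $x_d>0$. The original proof maps a half-ball onto a slab and then develops a Perron method. We extend the operator to a slab and impose the boundary data with a large potential, so that no problem with a corner has to be solved. Beyond classical elliptic theory, we use only the two Schauder theorems of Feehan and Pop on which the original proof also rests. One more penalty term solves the obstacle problem. We show by examples that uniqueness, and $C^1$ regularity for the obstacle problem, fail in the generality originally asserted. We prove uniqueness under a condition on the corner set which covers half-balls, boxes, and transversal $C^2$ boundaries.
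\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\HH=\{x\in\RR^d:x_d>0\}$, with $d\geq2$, and let $\sO\subset\HH$ be a domain, bounded or not, whose closure meets $\partial\HH$. We split $\partial\sO$ into three parts. The \emph{non-degenerate boundary} is $\partial_1\sO=\partial\sO\cap\HH$. The \emph{degenerate boundary} $\partial_0\sO$ consists of the points of $\partial\HH$ which are centers of half-balls contained in $\sO$.\footnote{In \cite{Feehan}, $\partial_0\sO$ is the interior of $\partial\sO\cap\partial\HH$. The definitions agree when that interior is disjoint from $\overline{\partial_1\sO}$. The arguments of \cite{Feehan} presuppose this, and without it data in $C_b(\partial_1\sO)$ need not extend continuously to $\partial_0\sO$.} What remains is the \emph{corner set} $\Sigma$. The set $\uO=\sO\cup\partial_0\sO$ is relatively open in $\bar\HH$.

For the operator
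\[
Av=-x_d\tr(aD^2v)-\langle b,Dv\rangle+cv,
\]
we study the partial Dirichlet problem
\begin{equation}\label{eq:bvp}
Au=f\quad\text{on }\sO,\qquad u=g\quad\text{on }\partial_1\sO,
\end{equation}
and the obstacle problem
\begin{equation}\label{eq:obstacle}
\min\{Au-f,\ u-\psi\}=0\quad\text{a.e. on }\sO,\qquad u=g\quad\text{on }\partial_1\sO.
\end{equation}
Along $\partial_0\sO$, regularity of $u$ takes the place of a boundary condition.

\subsection{Connections with previous research}
The H\"older spaces $C^\alpha_s$ and $C^{2+\alpha}_s$ adapted to $A$ come from work of Daskalopoulos and Hamilton \cite{DH} and Koch \cite{Koch} on the porous medium equation. In these spaces Feehan and Pop \cite{FP} proved a local a priori estimate and solved \eqref{eq:bvp} on a slab. Neither result applies near $\Sigma$. For the Heston operator, domains with corners were treated variationally in \cite{DF,FP2}, and the contact between the free and degenerate boundaries is studied in \cite{KJO}.

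The existence theorem for general $A$ and $\sO$ is due to Feehan \cite{Feehan}, and we know of no other proof. He first sends the corners of a half-ball to infinity by a diffeomorphism onto a slab, and solves the resulting equation, whose coefficients are unbounded, by approximation. He then develops continuous subsolutions, their lifts, and their strong maximum principle, and runs Perron's method. The obstacle problem takes a second Perron method, built on the theory of strictly elliptic obstacle problems. Our proof starts from the same two results of \cite{FP} and needs none of these steps.

The devices we use instead are old. Replacing a Dirichlet condition by a large coefficient outside the domain is the fictitious domain method, which goes back to Saul'ev \cite{Saulev}. Penalization of an obstacle is classical \cite{BL,Friedman} and has been applied to the Heston operator in \cite{DF,NC}. Our uniqueness argument combines Feehan's maximum principle on $\partial_0\sO$ \cite{Fmax} with Lyapunov functions in the manner of Khas'minskii \cite{Khas}. The one we construct at a corner is related to Miller's barriers on cones \cite{Miller}. The definition of supersolution is borrowed from viscosity theory \cite{CIL}.

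\subsection{Properties of the coefficients of the operator $A$}
Fix $\alpha\in(0,1)$. Throughout, we assume:
\begin{enumerate}
\item[(A1)] The coefficients belong to $C^\alpha_s(\uO)$, the matrix $a$ is symmetric and positive definite on $\uO$, $c\geq0$ on $\uO$, and $b^d>0$ on $\partial_0\sO$.
\item[(A2)] There is an $h\in C^\infty(\bar\HH)$, bounded between two positive constants on $\sO$, with $Ah\geq1$ on $\sO$.
\end{enumerate}
If $c\geq c_0>0$, then (A2) holds with $h=1/c_0$. If $x_d\leq\nu$ and $b^d\geq b_0>0$ on $\sO$, it holds with $h=1+(\nu-x_d)/b_0$. The hypotheses of \cite[Theorem 1.4]{Feehan} always include one of these two cases. For uniqueness on unbounded domains we also use the condition, assumed there as well, that for some constant $K$,
\begin{equation}\label{eq:growth}
x_d\tr a(x)+\langle b(x),x\rangle\leq K(1+|x|^2),\qquad x\in\sO.
\end{equation}

\subsection{Summary of main results}
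For a relatively open $U\subset\bar\HH$, let $C^2_s(U)$ be the space of $\phi\in C^1(U)\cap C^2(U\cap\HH)$ such that $x_dD^2\phi\to0$ at each point of $U\cap\partial\HH$. It contains $C^2(U)$ and $C^{2+\alpha}_s(U)$. A continuous function $v$ on $U\subset\uO$ is a \emph{supersolution} of $Av=f$ if $A\phi(x)\geq f(x)$ whenever $\phi$ is $C^2_s$ near $x\in U$ and touches $v$ from below at $x$.

\begin{defn}[Regular boundary point]\label{defn:regular}
Let $N\Subset\HH$ be open and $G=N\cap\sO$. An \emph{upper barrier of level $M$} on $G$ is a function $w\in C(\bar G)$ which is a supersolution of $Aw=f$ on $G$ and obeys
\[
w\geq g\quad\text{on }\partial G\cap\partial\sO,\qquad w\geq M\quad\text{on }\partial G\cap\sO.
\]
We call $w$ a \emph{lower barrier} if $-w$ is an upper barrier for $-f$ and $-g$. A point $x^0\in\partial_1\sO$ is \emph{regular} if, for each $M$, it has a neighborhood $N$ for which there are upper and lower barriers of level $M$ with values at $x^0$ arbitrarily close to $g(x^0)$.
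\end{defn}

These are the local barriers of \cite[\S6.3]{GT} used in \cite{Feehan}; see Lemma \ref{lem:super}. An exterior sphere at $x^0$ makes it regular if, near $x^0$, the coefficients and $f$ are bounded and $a$ is strictly elliptic \cite[p.~106]{GT}.

Let $\partial_*\sO$ denote $\partial_1\sO\cup\Sigma$, together with the point $\infty$ if $\sO$ is unbounded.

\begin{defn}[Negligible set]
A set $Z\subset\partial_*\sO$ is \emph{negligible} if there is a non-negative $V\in C^2(\uO)$ such that $AV$ is bounded below and $V$ tends to $\infty$ at every point of $Z$.
\end{defn}

\begin{thm}[Smooth solutions to the partial Dirichlet problem]\label{thm:bvp}
Let $f\in C^\alpha_s(\uO)\cap C_b(\sO)$ and $g\in C_b(\partial_1\sO)$, and suppose that every point of $\partial_1\sO$ is regular.
\begin{enumerate}
\item Problem \eqref{eq:bvp} has a solution $u\in C^{2+\alpha}_s(\uO)\cap C_b(\sO\cup\partial_1\sO)$.
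\item Assume \eqref{eq:growth} if $\sO$ is unbounded. Two such solutions coincide if their difference tends to zero at each point of $\Sigma$. If $\Sigma$ is negligible, there is only one.
\end{enumerate}
\end{thm}

Lemma \ref{lem:negligible} shows that $\Sigma$ is negligible for boxes and for bounded domains with a $C^2$ boundary transversal to $\partial\HH$, provided that near $\Sigma$ the coefficients are bounded and $a$ and $b^d$ have positive lower bounds. The half-ball, which was the starting point in \cite{Feehan}, becomes a special case.

\begin{cor}[The partial Dirichlet problem on a half-ball]\label{cor:halfball}
Let $B^+=B_r(x^0)\cap\HH$ with $x^0\in\partial\HH$. Suppose that $a,b,c\in C^\alpha_s(\bar B^+)$, that $a$ is symmetric and positive definite and $c\geq0$ on $\bar B^+$, and that $b^d\geq b_0>0$ on $\partial_0B^+$. For $f\in C^\alpha_s(\underline B^+)\cap C_b(B^+)$ and $g\in C_b(\partial_1B^+)$, problem \eqref{eq:bvp} has exactly one solution in $C^{2+\alpha}_s(\underline B^+)\cap C_b(B^+\cup\partial_1B^+)$. If $f$ is $C^\alpha$ and $g$ is $C^{2,\alpha}$ up to $\partial_1B^+$, then $u$ is $C^{2,\alpha}$ up to $\partial_1B^+$.
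\end{cor}

We call $\psi$ \emph{locally semiconvex} if each point has a neighborhood on which $\psi+C|x|^2$ is convex for some $C$. This covers the obstacles of both Theorems 1.7 and 1.8 in \cite{Feehan}.

\begin{thm}[Solutions to the obstacle problem]\label{thm:obstacle}
Assume the hypotheses of Theorem \ref{thm:bvp}. Let $\psi\in C(\uO\cup\partial_1\sO)$ be bounded above and locally semiconvex in $\sO$, with $\psi\leq g$ on $\partial_1\sO$.
\begin{enumerate}
\item Problem \eqref{eq:obstacle} has a solution $u\in C_b(\uO\cup\partial_1\sO)$ which belongs to $W^{2,p}_\loc(\sO)$ for all $p<\infty$, is a supersolution of $Au=f$ on $\uO$, and is $C^{2+\alpha}_s$ on $\{x\in\uO:u(x)>\psi(x)\}$.
\item Part (2) of Theorem \ref{thm:bvp} holds for such solutions.
\item If $\psi\in C^2(\uO)$, then $u\in C^{2+\alpha}_s(\underline\Omega)$, where $\Omega=\{x\in\sO:u(x)>\psi(x)\}$.
\end{enumerate}
\end{thm}

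\subsection{Comparison with the original statements}
We refer to the version of \cite{Feehan} dated April 18, 2013. Theorem \ref{thm:bvp}(1) contains the whole existence assertion of its Theorem 1.4, and does not need the growth and connectedness conditions imposed there on unbounded domains. We depart from \cite{Feehan} in four places, each because of a counterexample.
\begin{enumerate}
\item Its Theorems 1.4, 1.7 and 1.8 assert uniqueness with no condition on $\Sigma$. This is false, even when $a,b,c$ are constant (Example \ref{ex:unique}).
\item Its Theorem 1.1, on the half-ball, allows $b^d$ to vanish on $\partial_0B^+$. A smooth solution need not then exist (Example \ref{ex:drift}).
\item Its Theorem 1.7 also asserts that $u\in C^{1,\alpha}_s(\uO)$. This is false, even for $\psi=0$ (Example \ref{ex:C1}). We use the supersolution property on $\partial_0\sO$ instead. Every $C^1$ solution has that property by Lemma \ref{lem:super}, so our uniqueness class contains the one in that theorem.
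\item Its Theorem 1.8 asserts Theorem \ref{thm:obstacle}(3) for obstacles which are only continuous at $\partial_0\sO$. For these, regularity can fail at points of $\partial_0\Omega$ where $u=\psi$ (Example \ref{ex:rough}).
\end{enumerate}

\subsection{Outline and mathematical highlights}
Section \ref{sec:max} proves a comparison principle, and \S\ref{sec:schauder} states the results we take from \cite{FP}. The main argument is in \S\ref{sec:bvp}. There we solve linear problems on slabs, with a potential that vanishes on a large compact part of $\uO$ and is very large elsewhere. The solutions satisfy $Au=f$ on that compact part, and the maximum principle pins them to $g$ slightly farther out. This suffices for barriers at points of $\partial_1\sO$ to control them, whatever happens near $\Sigma$. Section \ref{sec:obstacle} treats the obstacle problem. Appendix \ref{sec:appendix} serves only for comparison with \cite{Feehan}.

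\subsection{Notation and conventions}
We write $D'$ for the gradient in $x_1,\ldots,x_{d-1}$, and $\underline B_r(x^0)=B_r(x^0)\cap\bar\HH$. A \emph{slab} is a set $S=\RR^{d-1}\times(0,\nu)$. The symbol $C_b$ denotes bounded continuous functions, and $x\vee y=\max\{x,y\}$. Neighborhoods of points of $\uO$ are taken in $\bar\HH$.

\section{Maximum principles for degenerate-elliptic operators}\label{sec:max}
If $z$ is of class $C^2_s$ and has a local maximum at $x\in\uO$, then
\begin{equation}\label{eq:localmax}
Az(x)\geq c(x)z(x).
\end{equation}
For $x\in\sO$ this is standard. For $x\in\partial_0\sO$, the second-order term and $D'z$ vanish, while $b^dz_{x_d}\leq0$. In particular, a $C^2_s$ function with $Av\geq f$ is a supersolution.

\begin{rmk}[Normalization]\label{rmk:normalize}
The operator $v\mapsto A(hv)$ has coefficients $ha$, $hb+2x_daDh$, and $Ah$, so it obeys (A1). Pass to this operator, and divide $u$, $g$, $\psi$, the barriers, and $V$ by $h$. This preserves regular points, negligible sets, semiconvexity, and all the function spaces above. We may therefore assume that $c\geq1$.
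\end{rmk}

In the next lemma, $\sO$ may be any open subset of $\HH$.

\begin{lem}[Comparison principle]\label{lem:comparison}
Let $u,v\in C(\uO)$, with $u-v$ bounded above. Suppose that $v$ is a supersolution of $Av=f$ on $\uO$, and that $u$ is $C^2_s$ with $Au\leq f$ on $\{u>v\}$. If $\limsup(u-v)\leq0$ at every point of $\partial_*\sO$ outside a negligible set $Z$, then $u\leq v$.
\end{lem}

\begin{proof}
Assume $c\geq1$, and add a constant to $V$ so that $AV\geq0$. If $u>v$ somewhere, then $\gamma=\sup(u-v-\eps V)>0$ for small $\eps>0$. A maximizing sequence cannot accumulate at $Z$ or at $\partial_*\sO\setminus Z$, so the supremum is attained at some $x\in\uO$. There $u>v$, and $\phi=u-\eps V-\gamma$ touches $v$ from below. Hence $f(x)\leq A\phi(x)\leq f(x)-\gamma$, a contradiction.
\end{proof}

\begin{lem}[Negligible sets]\label{lem:negligible}
Finite unions of negligible sets are negligible, and so are the following.
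\begin{enumerate}
\item The point $\infty$, if \eqref{eq:growth} holds.
\item A compact set $E\subset\Sigma$, if there are a function $t\in C^2(\RR^d)$ and a neighborhood $N$ of $E$ with these properties: $t=0$ and $D't\neq0$ on $E$; $t>0$ on $(\bar\sO\cap N)\setminus E$; and on $\sO\cap N$ we have $t\geq x_d$, the coefficients $a,b$ are bounded, $a\geq\lambda_0I$, and $b^d\geq b_0$, where $\lambda_0,b_0>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For unions, add the functions $V$. Put $Lv=cv-Av$. Since $c\geq0$, it is enough to bound $LV$ above. For (1), the function $V=\log(1+|x|^2)$ obeys $LV\leq2K$.

For (2), shrink $N$ so that it is bounded and so that $t<1$ and $|D't|$ is bounded below on it. On $\uO\cap N$, let $\sigma=x_d/t\in[0,1]$. The vector $tD\sigma=e_d-\sigma Dt$ is bounded, and its length is at least $|D't|/|Dt|$. Applying $L$ to $t\sigma=x_d$ gives
\[
tL\sigma=b^d-\sigma Lt-2\sigma\langle aDt,tD\sigma\rangle.
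\]
Thus, for some positive constants $C$ and $\delta$,
\[
tL\sigma\geq b_0-C\sigma,\qquad tx_d\langle aD\sigma,D\sigma\rangle\geq\delta\sigma,\qquad tL\log t=Lt-\sigma\langle aDt,Dt\rangle\geq-C.
\]
For a large constant $\mu$ we obtain
\[
tL(e^{\mu\sigma}+\log t)\geq\mu e^{\mu\sigma}\bigl(b_0+(\mu\delta-C)\sigma\bigr)-C\geq0.
\]
Take $V=\chi\cdot(e^\mu-e^{\mu\sigma}-\log t)$, where $\chi\in C_0^\infty(N)$ is non-negative and equals $1$ near $E$.
\end{proof}

Suppose that $\sO=\{\rho>0\}\cap\HH$ is bounded, with $\rho\in C^2(\RR^d)$ and $D'\rho\neq0$ on $\{\rho=0\}\cap\partial\HH$. Then we may take $E=\Sigma$ and $t=\rho+x_d$. For a box, use one affine $\rho$ for each vertical face.

A slab has no corners, and bounded coefficients obey \eqref{eq:growth}. Taking $v=f=0$ in Lemma \ref{lem:comparison} therefore gives the following.

\begin{cor}[Maximum principle on a slab]\label{cor:slabmax}
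Let $A$ obey (A1) on a slab $S$, with bounded coefficients and $c\geq1$. If $z\in C^{2+\alpha}_s(\bar S)$, $z\leq0$ on $\partial_1S$, and $Az\leq0$ wherever $z>0$, then $z\leq0$.
\end{cor}

\section{Schauder theory for degenerate-elliptic operators}\label{sec:schauder}
Following \cite{DH,Koch}, put $s(x,y)=|x-y|/\sqrt{x_d+y_d+|x-y|}$ and, for open $U\subset\HH$,
\begin{align*}
\|u\|_{C^\alpha_s(\bar U)}&=\sup_U|u|+\sup_{x\neq y\in U}\frac{|u(x)-u(y)|}{s(x,y)^\alpha},\\
\|u\|_{C^{2+\alpha}_s(\bar U)}&=\|u\|_{C^\alpha_s(\bar U)}+\|Du\|_{C^\alpha_s(\bar U)}+\|x_dD^2u\|_{C^\alpha_s(\bar U)}.
\end{align*}
On a relatively open subset of $\bar\HH$, such as $\uO$, membership in these spaces is meant locally. Away from $\partial\HH$ they are the usual spaces $C^\alpha$ and $C^{2,\alpha}$. Bounded sets in $C^\alpha_s$ are equicontinuous, since $s(x,y)\leq|x-y|^{1/2}$. Also $C^{2+\alpha}_s\subset C^2_s$, since a non-zero boundary value of $x_du_{x_ix_j}$ would make $u_{x_i}$ unbounded.

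We use two results of Feehan and Pop, in the following special cases.

\begin{thm}[A priori local estimate {\cite[Theorem 1.1]{FP}}]\label{thm:local}
Assume (A1). Let $x^0\in\partial_0\sO$ and $B^+_r=B_r(x^0)\cap\HH$, and suppose that $\bar B^+_{2r}\subset\uO$. There is a constant $C$ such that, for all $u\in C^{2+\alpha}_s(\bar B^+_{2r})$,
\[
\|u\|_{C^{2+\alpha}_s(\bar B^+_r)}\leq C\Bigl(\|Au\|_{C^\alpha_s(\bar B^+_{2r})}+\sup_{B^+_{2r}}|u|\Bigr).
\]
\end{thm}

\begin{thm}[Solvability on a slab {\cite[Theorem 1.6 and Corollary 1.3]{FP}}]\label{thm:slab}
Let $S$ be a slab and $a,b,c\in C^\alpha_s(\bar S)$. Suppose that $a$ is symmetric, $a\geq\lambda_0I$ and $c\geq1$ on $S$, and $b^d\geq b_0$ on $\partial_0S$, where $\lambda_0,b_0>0$. For each $F\in C^\alpha_s(\bar S)$ there is a unique $u\in C^{2+\alpha}_s(\bar S)$ with $Au=F$ on $S$ and $u=0$ on $\partial_1S$. Moreover, $\|u\|_{C^{2+\alpha}_s(\bar S)}\leq C\|F\|_{C^\alpha_s(\bar S)}$ with $C$ independent of $F$.
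\end{thm}

\begin{cor}[Compactness]\label{cor:compact}
Let $U\subset\uO$ be relatively open and $f\in C^\alpha_s(U)$. Let $v_n$ be a uniformly bounded sequence such that, on each compact subset of $U$ and for large $n$, the function $v_n$ is $C^{2+\alpha}_s$ and solves $Av_n=f$. Then the sequence is eventually equicontinuous on each compact subset, and a subsequence converges in $C^{2+\alpha}_s(U)$ to a solution.
\end{cor}

\begin{proof}
Theorem \ref{thm:local} and the classical interior estimate \cite[Corollary 6.3]{GT} give equicontinuity. Choose a locally uniformly convergent subsequence, and apply the same estimates to differences of its terms.
\end{proof}

\section{A penalization method for the boundary value problem}\label{sec:bvp}
Assume $c\geq1$, as in Remark \ref{rmk:normalize}, and fix $M>0$ with $|f|\leq M$ and $|g|\leq M$. Extend $g$ to a continuous function on $\HH$ with the same bound. Choose $g_n\in C_0^\infty(\HH)$ with $|g_n|\leq M$ and $g_n\to g$ locally uniformly on $\HH$.

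Choose smooth functions $\zeta_n:\bar\HH\to[0,1]$ with compact support in $\uO$, such that $\zeta_{n+1}=1$ on $\supp\zeta_n$ and each compact subset of $\uO$ lies in $\{\zeta_n=1\}$ for large $n$. Let $S_n$ be a slab of height at least $n$ whose top lies above the supports of $g_n$ and $\zeta_{n+2}$. On $\bar S_n$, define
\begin{gather*}
A_n=\zeta_{n+2}A+(1-\zeta_{n+2})(-x_d\Delta-\partial_{x_d}+1),\qquad f_n=\zeta_{n+2}f,\\
k_n=n\sup_{S_n}\bigl(|f_n-A_ng_n|+2M|A_n\zeta_{n+1}|\bigr).
\end{gather*}
The operators $A_n$ and $A_n+k_n(1-\zeta_n)$ satisfy the hypotheses of Theorem \ref{thm:slab}. Hence there is a $u_n\in C^{2+\alpha}_s(\bar S_n)$ with
\begin{equation}\label{eq:penalized}
A_nu_n=f_n+k_n(1-\zeta_n)(g_n-u_n)\quad\text{on }\bar S_n,\qquad u_n=0\quad\text{on }\partial_1S_n.
\end{equation}

\begin{lem}[Bounds for the penalized solutions]\label{lem:bounds}
On $\bar S_n$ we have
\[
|u_n|\leq M\qquad\text{and}\qquad|u_n-g_n|\leq2M\zeta_{n+1}+\frac1n.
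\]
\end{lem}

\begin{proof}
By symmetry it suffices to prove the upper bounds. We apply Corollary \ref{cor:slabmax} twice, to functions which are negative on $\partial_1S_n$.

First let $z=u_n-M$. Where $z>0$ we have $u_n>g_n$, so $A_nz\leq f_n-M\leq0$. Thus $u_n\leq M$.

Next let $z=u_n-g_n-2M\zeta_{n+1}-1/n$. Where $z>0$ we have $u_n-g_n>1/n$. We also have $\zeta_{n+1}<1$ there, because $u_n-g_n\leq2M$, and so $\zeta_n=0$. At such points
\[
A_nz\leq f_n-\frac{k_n}{n}-A_ng_n-2MA_n\zeta_{n+1}\leq0.\qedhere
\]
\end{proof}

\begin{lem}[Barriers control the penalized solutions]\label{lem:barrier}
Let $w$ be an upper barrier of level $M$ on $G$, and let $\eps>0$. Then $u_n\leq w+2\eps$ on $\bar G$ for all large $n$. The symmetric statement holds for lower barriers.
\end{lem}

\begin{proof}
The set $\{x\in\bar G:g(x)\geq w(x)+\eps/2\}$ is a compact subset of $\sO$. So for large $n$ we have $1/n<\eps$ and
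\[
g_n\leq w+\eps\quad\text{on }\bar G\cap\{\zeta_n<1\}.
\]
Suppose that $u_n-w$ has a maximum $\gamma>2\eps$ over $\bar G$, attained at $x$. Either $\zeta_n(x)=1$, or else $u_n(x)>g_n(x)+\eps$, and then $\zeta_{n+1}(x)>0$ by Lemma \ref{lem:bounds}. In both cases $x\in\sO$, $\zeta_{n+2}(x)=1$, and the last term in \eqref{eq:penalized} is non-positive at $x$. Hence $Au_n(x)\leq f(x)$.

Since $u_n\leq M\leq w$ on $\partial G\cap\sO$, the point $x$ lies in $G$. There $u_n-\gamma$ touches $w$ from below, so $f(x)\leq A(u_n-\gamma)(x)\leq f(x)-\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvp}]
We have $|u_n|\leq M$, and $Au_n=f$ on each compact subset of $\uO$ for large $n$. By Corollary \ref{cor:compact}, a subsequence converges to a bounded solution $u\in C^{2+\alpha}_s(\uO)$ of $Au=f$. By Lemma \ref{lem:barrier}, $u$ lies between every pair of lower and upper barriers of level $M$. Therefore $u(x)\to g(x^0)$ as $x\to x^0$, for each $x^0\in\partial_1\sO$. This proves (1).

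Part (2) follows from Lemmas \ref{lem:comparison} and \ref{lem:negligible}, with $Z=\{\infty\}$ or $Z=\Sigma\cup\{\infty\}$. The point $\infty$ is omitted if $\sO$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:halfball}]
By continuity, $b^d\geq b_0/2$ for small $x_d$. So $\mu x_da^{dd}+b^d\geq b_0/2$ on $B^+$ for large $\mu$, and (A2) holds with $h=1+e^{\mu r}-e^{\mu x_d}$. Each point of $\partial_1B^+$ has an exterior sphere. The set $\Sigma$ is negligible by Lemma \ref{lem:negligible}, with $t=r^2-|x-x^0|^2+x_d$. Now apply Theorem \ref{thm:bvp}. The last assertion is classical boundary regularity \cite[Lemma 6.18]{GT}.
\end{proof}

\section{A penalization method for the obstacle problem}\label{sec:obstacle}
We keep the notation of \S\ref{sec:bvp}, with $M$ chosen so that also $\psi\leq M$. By a partition of unity, choose $\psi_n\in C^\infty(\uO)$ with $\psi-1/n\leq\psi_n\leq\psi$. We replace \eqref{eq:penalized} by
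\begin{equation}\label{eq:penalized2}
A_nu_n=f_n+k_n(1-\zeta_n)(g_n-u_n)+q_n,\qquad q_n=n\zeta_n(\psi_n-u_n)^+,
\end{equation}
again with $u_n=0$ on $\partial_1S_n$.

\begin{lem}[Solutions to the penalized equation]\label{lem:semilinear}
Problem \eqref{eq:penalized2} has a solution $u_n\in C^{2+\alpha}_s(\bar S_n)$. It obeys Lemma \ref{lem:bounds}. It also obeys Lemma \ref{lem:barrier}, for all lower barriers and for upper barriers with $w\geq\psi$.
\end{lem}

\begin{proof}
Fix $n$, put $v_0=0$, and use Theorem \ref{thm:slab} to solve
\[
\bigl(A_n+k_n(1-\zeta_n)+n\zeta_n\bigr)v_{j+1}=f_n+k_n(1-\zeta_n)g_n+n\zeta_n(v_j\vee\psi_n),
\]
with $v_{j+1}=0$ on $\partial_1S_n$. The zeroth-order coefficient is at least $1+n\zeta_n$, so Corollary \ref{cor:slabmax} gives
\[
\sup|v_{j+1}-v_j|\leq\frac n{n+1}\sup|v_j-v_{j-1}|.
\]
Thus $v_j$ converges uniformly. On a slab we have $\|v\|_{C^\alpha_s}\leq\eps\sup|Dv|+C_\eps\sup|v|$, as one sees by separating near and distant pairs of points. Hence
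\[
\|v_{j+1}\|_{C^{2+\alpha}_s}\leq C\bigl(1+\|v_j\|_{C^\alpha_s}\bigr)\leq\tfrac12\|v_j\|_{C^{2+\alpha}_s}+C',
\]
and the $v_j$ are bounded in $C^{2+\alpha}_s(\bar S_n)$. By the Arzel\`a--Ascoli theorem, their limit lies in this space and solves \eqref{eq:penalized2}.

The proofs of the upper bounds in Lemmas \ref{lem:bounds} and \ref{lem:barrier} use the equation only at points where $u_n>M$, or $\zeta_n=0$, or $u_n>w$. At all such points $q_n=0$. In the lower bounds, the term $q_n\geq0$ has the favorable sign.
\end{proof}

\begin{lem}[Bound for the penalty]\label{lem:penalty}
Let $x^0\in\sO$, or let $x^0\in\partial_0\sO$ and $\psi\in C^2(\uO)$. Then $q_n\leq C$ near $x^0$ for all large $n$, with $C$ and the neighborhood independent of $n$.
\end{lem}

\begin{proof}
Let $B$ be the closure of $\underline B_r(x^0)$, with $r$ small, and take $n$ so large that $\zeta_n=1$ on $B$. By semiconvexity or Taylor's theorem, for each $y\in\underline B_{r/2}(x^0)$ there is a polynomial
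\[
P(x)=\psi(y)+\langle\xi,x-y\rangle-C_1|x-y|^2
\]
with $P\leq\psi$ on $B$, where $|\xi|$ and $C_1$ are bounded independently of $y$. Increasing $C_1$, we may assume that $P\leq-M\leq u_n$ where $|x-x^0|=r$.

If $\gamma=\max_B(P-u_n)$ is positive, then \eqref{eq:localmax} applies at a maximum point $x$ and gives
\[
n\gamma-1\leq q_n(x)\leq AP(x)-f(x)\leq C_2.
\]
In either case, $q_n(y)\leq n(P-u_n)^+(y)\leq n\gamma^+\leq C_2+1$.
\end{proof}

The next lemma shows that the part of the penalty close to $\partial\HH$ has little effect.

\begin{lem}[Removal of a boundary layer]\label{lem:layer}
Let $\psi\in C^2(\uO)$ and $x^0\in\partial_0\sO$, and let $r>0$ be small. There are $C,\theta>0$ such that, for small $\delta>0$ and large $n$, some $v_{n,\delta}\in C^{2+\alpha}_s(\underline B_r(x^0))$ obeys
\[
|u_n-v_{n,\delta}|\leq C\delta^\theta,\qquad Av_{n,\delta}=f\quad\text{wherever $x_d\leq\delta/2$ or $q_n=0$}.
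\]
\end{lem}

\begin{proof}
Fix $m$ with $\zeta_m=1$ on $\underline B_{2r}(x^0)$, and assume by Lemma \ref{lem:penalty} that $q_n\leq C_1$ there. Choose a smooth $\chi_\delta:\bar\HH\to[0,1]$, supported in $\underline B_{2r}(x^0)\cap\{x_d\leq\delta\}$ and equal to $1$ on $\underline B_r(x^0)\cap\{x_d\leq\delta/2\}$. Solve $A_mz=\chi_\delta q_n$ on $S_m$ with $z=0$ on $\partial_1S_m$, and put $v_{n,\delta}=u_n-z$. Then $Av_{n,\delta}=f+(1-\chi_\delta)q_n$ on $\underline B_r(x^0)$. It remains to bound $z$.

For the coefficients of $A_m$, choose $\kappa,\delta_0>0$ with $b^d\geq2\kappa$ for $x_d\leq\delta_0$, and $\theta\in(0,1/2]$ with $\theta a^{dd}\leq\kappa$. The function $\phi=\delta^\theta\bigl(C_2-(x_d+\delta)^{1-\theta}\bigr)$ obeys
\[
A_m\phi=(1-\theta)\Bigl(\frac{\delta}{x_d+\delta}\Bigr)^\theta\Bigl(b^d-\theta a^{dd}\frac{x_d}{x_d+\delta}\Bigr)+c\phi.
\]
For $\delta\leq\delta_0$, the first term is at least $\kappa/4$ if $x_d\leq\delta$, is non-negative if $x_d\leq\delta_0$, and is $O(\delta^\theta)$ otherwise. So for a large $C_2$, independent of $\delta$, we have $\phi\geq0$ and $A_m\phi\geq\kappa\chi_\delta/4$ on $S_m$. Corollary \ref{cor:slabmax} gives $|z|\leq4C_1\phi/\kappa\leq C\delta^\theta$.
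\end{proof}

\begin{lem}[Barriers above the obstacle]\label{lem:above}
At each $x^0\in\partial_1\sO$ there are upper barriers of level $M$ which lie above $\psi$ and whose values at $x^0$ are arbitrarily close to $g(x^0)$.
\end{lem}

\begin{proof}
Let $v$ be the solution to \eqref{eq:bvp} constructed in \S\ref{sec:bvp}. Let $G=N\cap\sO$ be given by Definition \ref{defn:regular} for the level $M+1$, and let $w$ be any upper barrier of that level on $G$. Then $w-v$ is a supersolution for $f=0$. It is non-negative on $\bar G$ and at least $1$ on $\partial G\cap\sO$.

Fix $\eps>0$. The set $T=\{x\in\bar G:\psi(x)\geq v(x)+\eps\}$ is compact in $\sO$. Choose a smooth domain $U\Subset\sO$ with $T\subset U\not\subset\bar N$. Solve $A\omega=\rho$ on $U$ with $\omega=0$ on $\partial U$, where $\rho\in C_0^\infty(U\setminus\bar N)$, $0\leq\rho\leq1$, and $\rho\not\equiv0$. Then $0<\omega\leq1$ on $U$ \cite[Theorems 6.14 and 3.5]{GT}. Lemma \ref{lem:comparison} on $U\cap N$ gives $w-v\geq\omega$ there. Hence $w-v\geq\kappa$ on $T$, for some $\kappa\in(0,1]$ independent of $w$.

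It follows that $v+\eps+(2M/\kappa)(w-v)$ is an upper barrier of level $M$ lying above $\psi$. Its value at $x^0$ tends to $g(x^0)+\eps$ as $w(x^0)\to g(x^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstacle}]
On each compact subset of $\uO$ we have $Au_n=f+q_n$ for large $n$. By Lemma \ref{lem:penalty} and the interior $L^p$ estimate \cite[Theorem 9.11]{GT}, the sequence $u_n$ is bounded in $W^{2,p}_\loc(\sO)$ for every $p<\infty$. In particular, it is equicontinuous at points of $\sO$.

If $\psi\in C^2(\uO)$, it is also equicontinuous at each $x^0\in\partial_0\sO$. Indeed, for each fixed $\delta$ it lies within $C\delta^\theta$ of the sequence $v_{n,\delta}$, which is equicontinuous at $x^0$ by Corollary \ref{cor:compact}. For general $\psi$, fix $m$ and let $u_n'$ solve \eqref{eq:penalized2} with $\psi_m$ in place of $\psi_n$. The sequence $u_n'$ is equicontinuous by the case just treated. For $n\geq m$ we have $|\psi_n-\psi_m|\leq1/m$, so Corollary \ref{cor:slabmax}, applied to $\pm(u_n-u_n')-1/m$, gives $|u_n-u_n'|\leq1/m$. As $m$ is arbitrary, $u_n$ is equicontinuous at $x^0$.

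Pass to a subsequence which converges to a function $u$ locally uniformly on $\uO$ and weakly in $W^{2,p}_\loc(\sO)$. Then $Au\geq f$ a.e., and $u\geq\psi$ by Lemma \ref{lem:penalty}. On each compact subset of $\{x\in\uO:u>\psi\}$ we have $q_n=0$ for large $n$. By Corollary \ref{cor:compact}, $u$ is $C^{2+\alpha}_s$ and $Au=f$ on that set. Lemmas \ref{lem:semilinear} and \ref{lem:above} show that $u$ attains the values $g$ on $\partial_1\sO$.

If $\phi$ touches $u$ from below at $x$, then $\phi-|\cdot-x|^4-u_n$ has local maxima at points $x_n\to x$, with values tending to zero. From \eqref{eq:localmax} and $Au_n\geq f$ we obtain $A\phi(x)\geq f(x)$. This proves (1).

If $u_1$ and $u_2$ are two solutions, then $u_1>\psi$ wherever $u_1>u_2$, so $u_1$ is $C^{2+\alpha}_s$ with $Au_1=f$ there. Thus (2) follows from Lemmas \ref{lem:comparison} and \ref{lem:negligible}, as before.

For (3), let $x^0\in\partial_0\Omega$, and take $r$ in Lemma \ref{lem:layer} so small that $B_{2r}(x^0)\cap\HH\subset\Omega$. For each $\delta$, we have $q_n=0$ on $\underline B_r(x^0)\cap\{x_d\geq\delta/2\}$ when $n$ is large. Then $Av_{n,\delta}=f$ on all of $\underline B_r(x^0)$. So $u$ is a uniform limit of solutions there, and is $C^{2+\alpha}_s$ by Corollary \ref{cor:compact}.
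\end{proof}

\appendix
\section{Other notions of supersolution, and counterexamples}\label{sec:appendix}

\begin{lem}[Other notions of supersolution]\label{lem:super}
Let $f\in C^\alpha_s(\uO)$. In each of the following cases, $v$ is a supersolution in our sense.
\begin{enumerate}
\item The function $v$ is continuous on an open set $G\subset\sO$ and, on every ball $B\Subset G$, it lies above each solution of $Au=f$ that it lies above on $\partial B$. This is the notion used in \cite[\S6.3]{GT}.
\item The function $v$ is locally Lipschitz on $\uO$, belongs to $W^{2,p}_\loc(\sO)$ with $p>d$, and obeys $Av\geq f$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\phi$ touches $v$ from below at $x^0$ and that $A\phi(x^0)<f(x^0)$. In case (1), solve $Au=f$ on a small ball about $x^0$ with boundary values $\phi$. Then $\phi<u\leq v$ in the ball, which is impossible at $x^0$.

In case (2), Bony's maximum principle \cite{Bony} excludes $x^0\in\sO$. If $x^0\in\partial_0\sO$, subtract $|x-x^0|^4$ from $\phi$, and choose $\theta\in(0,1)$ with $\theta a^{dd}(x^0)<b^d(x^0)$. On a small half-ball about $x^0$ we have $A\phi<f$ and $A(x_d^{1-\theta})<0$. For small $\eps>0$, the function $v-\phi-\eps x_d^{1-\theta}$ is non-negative on the boundary of the half-ball. It is negative just above $x^0$, because $v$ is Lipschitz. Its negative minimum contradicts the interior case.
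\end{proof}

\begin{exmp}[Failure of uniqueness]\label{ex:unique}
Let $d=2$ and $A=-x_2\Delta-\frac12\partial_{x_2}$. Let $E\subset\RR$ be compact and nowhere dense, with positive measure. The Poisson integral (compare \cite{CS})
\[
v(x)=\int_E\frac{x_2^{1/2}\,dy}{\bigl((x_1-y)^2+x_2^2\bigr)^{3/4}}
\]
is positive and bounded, and solves $Av=0$ on $\HH$. It tends to zero at infinity and at each point of $\partial\HH$ outside $E\times\{0\}$. Let $\tau\in(0,\sup v)$ be a regular value of $v$, and let $\sO$ be a component of $\{v>\tau\}$.

Then $\sO$ is bounded and $\partial_1\sO$ is smooth. The set $\partial\sO\cap\partial\HH$ lies in $E\times\{0\}$, and it is non-empty by the maximum principle. So $\partial_0\sO$ is empty, which \cite{Feehan} expressly allows. All hypotheses of \cite[Theorem 1.4]{Feehan} hold with $f=g=0$, yet both $0$ and $v-\tau$ are bounded solutions. Both also solve \eqref{eq:obstacle} with $\psi=-1$.
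\end{exmp}

\begin{exmp}[Vanishing drift]\label{ex:drift}
Let $A=-x_d\Delta+1$ and $f=|x_1|$ on a half-ball centered at the origin. A $C^{2+\alpha}_s$ solution would equal $f$ on $\partial_0B^+$, and so could not be $C^1$.
\end{exmp}

\begin{exmp}[Failure of $C^1$ regularity]\label{ex:C1}
Let $\sO=(-1,2)\times(0,1)$ and $A=-x_2\Delta-\partial_{x_2}$, with $f=-1$, $\psi=0$, and $g=\frac12(x_1^+)^2$. The hypotheses of \cite[Theorem 1.7]{Feehan} hold, and $\Sigma$ is negligible. By Lemma \ref{lem:super}, a solution in the class asserted there would be the solution $u$ of Theorem \ref{thm:obstacle}. We show that $u\notin C^1(\uO)$.

For $\tau\in(-1,0]$, the function $w=\frac12(x_1-\tau)^2$ obeys $Aw\geq-1$, $w\geq0$, and $w\geq g$. By Lemma \ref{lem:comparison}, $u\leq w$, and so $u=0$ for $x_1\leq0$. The function $\ell=2x_1+x_2-3$ obeys $A\ell=-1$ and $\ell\leq g$. Hence $u\geq\ell$, and $u(x_1,0)>0$ for $x_1>3/2$.

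On $\partial_0\Omega$ the equation reads $u_{x_2}=1$. Thus $u_{x_2}(x_1,0)$ equals $0$ for $x_1<0$ and $1$ for $x_1>3/2$. If $u$ were $C^1$, then $u_{x_2}$ would equal $1/2$ at some point of $\partial_0\sO$. Since $u\geq0$, we would have $u>0$ on a half-disk about that point. The point would then lie in $\partial_0\Omega$, a contradiction.
\end{exmp}

\begin{exmp}[An obstacle which is only continuous at $\partial_0\sO$]\label{ex:rough}
On the same rectangle, take $A$ as in Example \ref{ex:unique}, with $f=0$, $g=-\sqrt{x_2}$, and $\psi=-2\sqrt{x_2}$. The function $u=-\sqrt{x_2}$ solves $Au=0$ on $\sO$, and no $C^1$ function touches it from below on $\partial_0\sO$. It is therefore the solution given by Theorem \ref{thm:obstacle}. Here $\Omega=\sO$, but $u\notin C^1(\underline\Omega)$.
\end{exmp}

\end{document}
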